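\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincoro}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathfrak H}
\newcommand{\OO}{\mathcal O}
\newcommand{\id}[1]{\mathfrak{#1}}

\begin{document}

\title[Sharp Hecke and Sturm bounds]{Sharp Hecke and Sturm bounds for Hilbert modular forms of unbalanced weight}
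\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be any totally real field. We prove that the number of Fourier coefficients needed to determine a Hilbert modular form over $F$ is asymptotic to the dimension of the space, when the weight is large and far from the weights that come from proper subfields of $F$. The coefficients may be cut off by any convex region and distributed among the cusps in any way. Conversely, slightly fewer coefficients can be prescribed freely. The same bound detects congruences modulo every prime larger than a fixed power of the ratio of the weights. The main tool is a product theorem on Hilbert modular varieties, which produces nef divisors of almost zero volume.
\end{abstract}

\maketitle

\section*{Introduction}

The valence formula says that a modular form of even weight $k$ for a subgroup of index $d$ in $\PSL_2(\Z)$ has $dk/12$ zeros. This number controls both identities and congruences.

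\begin{thm*}[Hecke \cite{Hecke}, Sturm \cite{Sturm}]
Let $f=\sum a_mq^m$ be a form of weight $k$ for a congruence subgroup of index $d$. If $a_m=0$ for $m\le dk/12$, then $f=0$. If the $a_m$ are integers of a number field and lie in a prime $\id p$ for $m\le dk/12$, then they all lie in $\id p$.
\end{thm*}

In the other direction, by Riemann--Roch, the coefficients of a cusp form with $0<m<d(k-2)/12$ can be prescribed at will. So the first coefficients are almost a system of coordinates on the space of forms.

The zeros of a Hilbert modular form make up a divisor, and they cannot be counted in this way. Finite determining sets were found by Baba, Chakraborty and Petridis \cite{BCP} with a spectral method. Takai \cite{Takai} treated congruences using ample bundles on toroidal compactifications. For real quadratic fields, Burgos Gil and Pacetti \cite{BP} obtained explicit Hecke and Sturm bounds by intersecting with the canonical divisor of a minimal surface. Their set has size of order $(k_1+k_2)^2$, while the dimension has order $k_1k_2$, and they point out that the best bound would come from knowing the nef cone. Related positivity results in parallel weight are due to Bakker and Tsimerman \cite{BT}. As far as we know, none of these results gives a set whose size is asymptotic to the dimension.

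In this article we recover the whole classical picture, over every totally real field, for unbalanced weights. Let $F$ have degree $n\ge2$ and ring of integers $\OO_F$. We view $F$ inside $\R^n$ through its embeddings $\sigma_1,\dots,\sigma_n$. Let $\id a$ be a fractional ideal and $\Gamma$ a congruence subgroup of $\SL_2(F)\cap\left(\begin{smallmatrix}\OO_F&\id a^{-1}\\ \id a&\OO_F\end{smallmatrix}\right)$, of index $d$ modulo $\pm1$. The role of $d/12$ is played by
\[
\mu=\mu(\Gamma)=\int_{\Gamma\backslash\HH^n}\prod_{i}\frac{dx_i\,dy_i}{4\pi y_i^2}=2^{1-n}\,|\zeta_F(-1)|\,d.
\]
Let $k=(k_1,\dots,k_n)$ be a vector of positive integers. In this introduction we assume that $\sum k_i$ is even, so that $-1$ acts trivially.

For each cusp $c$ fix $g_c\in\SL_2(F)$ with $g_c\infty=c$. The stabilizer of $\infty$ in $g_c^{-1}\Gamma g_c$ acts by maps $z\mapsto\epsilon z+b$. Let $M_c\subset F$ be its lattice of translations and $V_c$ the group of units $\epsilon$ that occur. A form $f\in M_k(\Gamma)$ has expansions
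\[
f|_kg_c=\sum_{\xi\in M_c^\vee}a_c(\xi)q^\xi,\qquad q^\xi=e^{2\pi i\Tr(\xi z)},
\]
in which $\xi$ is zero or totally positive.

A \emph{truncation} $\Delta$ is a choice, for each cusp, of a non-empty closed convex $V_c$-stable set $\Delta_c\subset\R^n_{\ge0}$ with $\Delta_c+\R^n_{\ge0}=\Delta_c$. An example is $\Delta_c=\{\Nm\xi\ge T_c\}$ with $T_c\ge0$. We say that $f$ is \emph{supported in} $\Delta$ if $a_c(\xi)=0$ whenever $\xi\notin\Delta_c$. Let $\Sigma(\Delta)$ be the set of pairs $(c,\xi)$, where $\xi$ runs over representatives modulo $V_c$ of the totally positive elements of $M_c^\vee\setminus\Delta_c$. Its cardinality is asymptotic to the \emph{size}
\[
|\Delta|=\sum_c\frac{\vol\big((\R^n_{>0}\setminus\Delta_c)/V_c\big)}{\vol(\R^n/M_c^\vee)}.
\]
In one variable this is the total order of vanishing imposed at the cusps. Finally put
\[
r(k)=\frac{\max_ik_i}{\min_ik_i},\qquad
\rho(k)=\min_{F_0\subsetneq F}\ \max\Big\{\frac{k_i}{k_j}\;:\;\sigma_i|_{F_0}=\sigma_j|_{F_0}\Big\},
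\]
where $F_0$ runs over the proper subfields of $F$. Thus $\rho(k)=1$ exactly when $k$ comes from a proper subfield. If $\Q$ is the only proper subfield, then $\rho(k)=r(k)$. In general $\rho(k)$ is at least the ratio of the two largest $k_i$.

\begin{mainthm}[Hecke bound]\label{A}
There is a constant $C=C(\Gamma)$ such that, if a non-zero $f\in M_k(\Gamma)$ is supported in $\Delta$, then
\[
|\Delta|\le\big(1+C\rho(k)^{-1/(n-1)}\big)\,\mu\,k_1\cdots k_n .
\]
\end{mainthm}

\begin{mainthm}[Interpolation]\label{B}
There is a constant $C=C(\Gamma)$ such that, if all $k_i\ge3$ and
\[
|\Delta|<\big(1-C\rho(k)^{-1/(n-1)}\big)\,\mu\,(k_1-2)\cdots(k_n-2),
\]
then the coefficient map $S_k(\Gamma)\to\C^{\Sigma(\Delta)}$ is surjective.
\end{mainthm}

\begin{mainthm}[Sturm bound]\label{C}
For every $\varepsilon>0$ there is a constant $C=C(\Gamma,\varepsilon)$ with the following property. Let $\rho(k)\ge C$ and let $p\ge C\,r(k)^{\lfloor n/2\rfloor}$ be prime. Let $f\in M_k(\Gamma)$ have coefficients in a number field, integral at a prime $\id p\mid p$. If $a_c(\xi)\in\id p$ whenever $\xi\notin\Delta_c$, and $|\Delta|>(1+\varepsilon)\mu\,k_1\cdots k_n$, then all the coefficients of $f$ lie in $\id p$.
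\end{mainthm}

\begin{maincoro}\label{D}
Fix $\Gamma$ and $\varepsilon>0$, and let $\rho(k)$ and $\min k_i$ be large enough. Then for every truncation the map $S_k(\Gamma)\to\C^{\Sigma(\Delta)}$ is injective if $\#\Sigma(\Delta)\ge(1+\varepsilon)\dim S_k(\Gamma)$, and surjective if $\#\Sigma(\Delta)\le(1-\varepsilon)\dim S_k(\Gamma)$.
\end{maincoro}

For balanced weights, and in particular for parallel ones, Theorem \ref{A} gives only the right order of growth, and we do not determine the best constant. Some restriction of this kind is unavoidable. The sharp inequality is false in parallel weight, and interpolation can fail for the weights of a subfield however large $r(k)$ is. For quadratic fields the condition on $p$ has the right order.

As in \cite{BP}, the bounds come from nef divisors. We manufacture these divisors from modular forms and their derivatives. The model is Dyson's lemma for polynomials whose degrees decrease rapidly \cite{Dyson,EV}, and especially Nakamaye's proof of it \cite{Nak} by means of Faltings' product theorem \cite{Faltings}. A Hilbert modular variety is only locally a product. The new points are that derivatives do not enlarge the support of a Fourier expansion, and that the subvarieties which could obstruct the argument are governed by the subfields of $F$.

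The article is organized as follows. The first section outlines the method for surfaces. The second recalls the geometry of Hilbert modular varieties and studies their subvarieties. The third translates nefness into statements about Fourier coefficients. The fourth proves the Hecke bound and the interpolation theorem at principal level, and the fifth does the same for the Sturm bound. The sixth passes to general weights and levels. The last section contains examples, including those that justify the hypotheses.

\section{The method in two variables}

This section is an outline and is not used later. Let $n=2$, let $\Gamma$ be small enough, and let $\Delta$ be the smallest truncation supporting $f$. On a fine enough resolution of the cusps, let $Z$ be the part of the divisor of $f$ away from the boundary. A toric computation gives
\[
Z\cdot Z=2\mu k_1k_2-2|\Delta|.
\]
The naive analogue of Hecke's bound is therefore $Z\cdot Z\ge0$, and this can fail. Let $L_1$ be the bundle of forms of weight $(1,0)$. If $Z$ is reduced, then $\partial f/\partial z_1$ restricts to a section of $Z+2L_1$ on $Z$ that is non-zero on each component. Hence $Z\cdot Z\ge-2L_1\cdot Z=-2\mu k_2$. This is the tangency inequality for foliations \cite{Brunella}, and it gives $|\Delta|\le\mu(k_1+1)k_2$.

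A component of multiplicity $m$ requires $m$ derivatives. Since $m\le L_1\cdot Z=\mu k_2$, their cost is negligible when $k_1/k_2$ is large. In $n$ variables we differentiate a small multiple of $k_i$ times in the $i$-th direction. We then have to show that these derivatives have only finitely many common zeros.

\section{Hilbert modular varieties}

\subsection{Basic definitions and notations}
Until Section \ref{sec:general}, $\Gamma$ is the principal congruence subgroup $\Gamma(N)$ for an integer $N\ge3$, and no parity condition is imposed on the weights. The quotient $X=\Gamma\backslash\HH^n$ is smooth. Fix a smooth projective toroidal compactification $Y$ whose boundary $S=\sum_cS_c$ has simple normal crossings.

Let $L_1,\dots,L_n$ be the basic automorphic line bundles on $Y$, written additively. For a vector $k$ and a set of indices $J$ put
\[
L_k=\sum_ik_iL_i,\qquad L_J=\prod_{j\in J}L_j,\qquad k_J=\prod_{j\in J}k_j,\qquad \Nm k=\prod_ik_i,
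\]
where $L_J$ is an intersection product. Then $M_k(\Gamma)=H^0(Y,L_k)$ and $S_k(\Gamma)=H^0(Y,L_k-S)$. A multiple of $L=\sum L_i$ is the pullback of a very ample bundle on the Baily--Borel compactification $X^*$.

There is a splitting $\Omega^1_Y(\log S)=\bigoplus_i\Omega_i$, where $\Omega_i\simeq2L_i$ is spanned by $dz_i$. In particular $K_Y+S=2L$. The dual summands $T_i$ satisfy
\begin{equation}\label{eq:bracket}
[T_i,T_j]\subset T_i+T_j.
\end{equation}

These objects, and the description of the boundary below, extend over a ring $\mathcal R\subset\C$ obtained from the integers of a number field by inverting finitely many primes. Over $\mathcal R$ the scheme $Y$ is smooth and projective, and the $q$-expansion principle holds \cite{Rapoport,Chai,Katz}. We are free to invert finitely many more primes. From now on $\kappa$ is either $\C$ or the algebraic closure of a finite residue field of $\mathcal R$, of characteristic $p$. We work over $\kappa$ without changing notation, and a \emph{form} is a section of some $L_k$.

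\subsection{On cusp resolution}\label{sec:cusp}
Let $U_N$ be the group of units congruent to $1$ modulo $N$. We choose $g_c$ so that the stabilizer of $\infty$ consists of the matrices $\left(\begin{smallmatrix}u&b\\0&u^{-1}\end{smallmatrix}\right)$ with $u\in U_N$ and $b\in M_c$. Squaring identifies $U_N$ with $V_c$.

The variety $Y$ is defined by a $V_c$-stable fan in $\R^n_{>0}\cup\{0\}$ at each cusp. The completion of $Y$ along $S_c$ is the quotient, by a free action of $V_c$, of the completion of the associated toric variety along its boundary. On the affine chart of a cone $\tau$, sections of $L_k$ are formal series in the $q^\xi$ with $\xi\in M_c^\vee\cap\tau^\vee$. A unit $u$ acts by $q^\xi\mapsto u^kq^{u^2\xi}$, where $u^k=\prod\sigma_i(u)^{k_i}$. The bundle $T_i$ is generated by the derivation
\begin{equation}\label{eq:theta}
q^\xi\mapsto\sigma_i(\xi)q^\xi.
\end{equation}
In particular each $L_i$ is trivial on each component of $S$.

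A primitive totally positive $y\in M_c$ defines, on a chart with $y\in\tau$, the valuation
\[
v_y\Big(\sum a(\xi)q^\xi\Big)=\min\{\Tr(\xi y):a(\xi)\ne0\}.
\]
It is the order along a toric divisor over $Y$, whose discrepancy is $v_y(S)-1$.

\subsection{Degrees of subvarieties}
An \emph{interior subvariety} is an irreducible closed subvariety $Z\subset Y$ that meets $X$. Let $d=\dim Z$. The lines $\Omega_i$ span the $d$-dimensional space $\Omega^1_{\kappa(Z)/\kappa}$, so they define a matroid on $\{1,\dots,n\}$. We call a set $J$ of $d$ indices a \emph{basis of $Z$} if the $\Omega_j$ with $j\in J$ span this space.

Over $\C$ the Chern forms of the Petersson metrics compute intersection numbers (see \cite{Mumford} and \cite[\S5]{Kollar1}):
\begin{equation}\label{eq:chern}
L_J\cdot Z=\int_{Z\cap X}\bigwedge_{j\in J}\frac{dx_j\wedge dy_j}{4\pi y_j^2}.
\end{equation}
Hence, over $\C$, the $L_i$ are nef, $L_1\cdots L_n=\mu$, and $L_J\cdot Z$ is a positive integer if $J$ is a basis and zero otherwise. The next lemma is a form of Bott's vanishing theorem \cite{Bott}.

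\begin{lemma}\label{lem:bott}
After inverting finitely many primes in $\mathcal R$, the following hold for every interior subvariety $Z$ of dimension $d$ over $\kappa$.
\begin{enumerate}[\rm(a)]
\item The cohomology class of $L_i\cdot L_i$ is zero. In particular $L_k^d\cdot Z=d!\sum_{\#J=d}k_J\,L_J\cdot Z$ and $L_k^n=n!\,\mu\Nm k$.
\item In characteristic $p$, if $\#J=d$ and $J$ is not a basis of $Z$, then $p$ divides $L_J\cdot Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\C$, trivialize $L_i$ locally by lifting to $\HH^n$, using the coordinates of the cusp near $S$. The transition functions depend only on $z_i$, and they are locally constant near $S$. So $c_1(L_i)\in H^1(Y,\Omega_Y^1)$ comes from $H^1(Y,\Omega_i(-S))$. This remains true over $\mathcal R$ after inverting finitely many primes. Since $\Omega_i\wedge\Omega_i=0$, the class $c_1(L_i)^2$ vanishes in $H^4(Y,\C)$. It then vanishes in the $\ell$-adic cohomology of every fibre. This gives (a).

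For (b), the product of the $c_1(L_j)$, $j\in J$, comes from $H^d(Y,\mathcal N)$, where $\mathcal N=\bigotimes_{j\in J}\Omega_j(-S)\subset\Omega^d_Y$. Put $e=n-d$. The cycle class of $Z$ lies in $H^e_Z(Y,\Omega^e_Y)$. At the generic point of $Z$ it is the symbol $dx_1\wedge\dots\wedge dx_e/(x_1\cdots x_e)$, where the $x_l$ are regular parameters \cite[\S3.1]{CR}. As $J$ is not a basis, $dx_1\wedge\dots\wedge dx_e\wedge\mathcal N$ vanishes along $Z$. So the image of the cycle class in $H^e_Z(Y,\mathcal N^{-1}\otimes\Omega^n_Y)$ is zero at the generic point. It is therefore zero, because $Y$ is Cohen--Macaulay. Thus the cup product of the two classes vanishes, and its trace is $L_J\cdot Z$ modulo $p$.
\end{proof}

\subsection{Subvarieties and subfields}

\begin{prop}\label{prop:bases}
Let $Z$ be a complex interior subvariety of dimension $d$, with $1\le d\le n-1$. For every weight $k$ there are bases $J,J'$ of $Z$ with $k_{J'}\ge\rho(k)\,k_J$.
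\end{prop}

\begin{proof}
We will find a proper subfield $F_0$ such that any two indices $i\ne j$ with $\sigma_i|_{F_0}=\sigma_j|_{F_0}$ lie in a common circuit (minimal dependent set) of the matroid. This is enough. Indeed, remove $i$ from the circuit and extend the result to a basis $J$. Then $J'=(J\setminus\{j\})\cup\{i\}$ is a basis, and $k_{J'}/k_J=k_i/k_j$.

Let $\tilde Z\subset\HH^n$ be an irreducible component of the preimage of $Z\cap X$, and let $\Lambda\subset\Gamma$ be its stabilizer. Let $H$ be the identity component of the Zariski closure of $\Lambda$ in $G=\mathrm{Res}_{F/\Q}\SL_2$. This is the algebraic monodromy group of $Z$. By theorems of Deligne, Andr\'e and Moonen, $H$ is semisimple and $\tilde Z$ lies in one orbit of $H(\R)^+$ (see \cite{Andre} and \cite[\S3]{Moonen}). In particular $H\ne1$.

A non-zero element of $\mathfrak{sl}_2(F)$ is non-zero under every embedding. So each of the $n$ projections $\mathrm{Lie}\,H_{\overline\Q}\to\mathfrak{sl}_2$ is non-zero, and hence onto. It follows that $\sigma_i(\Lambda)$ fixes no point of $\HH$, so no $z_i$ is constant on $\tilde Z$. Call two indices equivalent if their projections have the same kernel. This relation is Galois invariant, so its classes are the fibres of restriction to a subfield $F_1$.

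Suppose that $F_1\ne F$, and let $i\neq j$ be equivalent. The image of $H(\R)$ in the two corresponding factors has dimension $3$. So $(z_i,z_j)$ cannot have complex rank $2$ on $\tilde Z$. Thus $\{i,j\}$ is a circuit, and we take $F_0=F_1$.

Suppose now that $F_1=F$, so that $H=G$. We claim that the matroid is connected. Then any two indices lie in a common circuit \cite[Ch.~4]{Oxley}, and we take $F_0=\Q$.

If the claim fails, there is a partition $I_1\sqcup I_2$ of the indices into non-empty sets whose ranks add up to $d$. Near a general point, $\tilde Z$ is then the product of its projections to $\HH^{I_1}$ and $\HH^{I_2}$. The pairs $((a,b),(a',b'))\in\tilde Z\times\tilde Z$ with $(a,b')\in\tilde Z$ form a closed analytic subset with interior points, so all pairs have this property. Therefore $\tilde Z=Z_1\times Z_2$, with both factors closed, analytic and of positive dimension.

The factor $Z_2$ is not compact. Every unit ball centred on it contains a fixed positive amount of its volume, so $Z_2$ has infinite volume. The group $\Lambda$ is torsion-free and injects into $\SL_2(\R)^{I_1}$. If its image were discrete, then $U\times Z_2$ would inject into $\Lambda\backslash\tilde Z$ for some open $U\subset Z_1$. This is impossible, since $\Lambda\backslash\tilde Z$ has finite volume by \eqref{eq:chern}. So the closure of the image has a non-zero Lie algebra. By Zariski density this Lie algebra is an ideal. Hence $\tilde Z$ is stable under one of the factors $\SL_2(\R)$. The product of $\Gamma$ with such a factor is dense in $\SL_2(\R)^n$, so $Z=Y$. This is a contradiction.
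\end{proof}

\section{Hilbert modular forms}

In this section we count forms and coefficients, and relate them to nef divisors.

\begin{lemma}\label{lem:dim}
If all $k_i\ge3$, then $h^0(Y,L_k)\ge\big(1-O(1/\min k_i)\big)\mu\Nm k$ over $\kappa$. The implied constant depends only on $\Gamma$.
\end{lemma}

\begin{proof}
By semicontinuity we may take $\kappa=\C$. The divisor $L_k-S-K_Y=L_k-2L$ is nef and big, so $\dim S_k(\Gamma)=\chi(L_k-S)$ by Kawamata--Viehweg vanishing. By Riemann--Roch and Lemma \ref{lem:bott}(a), this is a polynomial of degree one in each $k_i$, with top term $\mu\Nm k$.
\end{proof}

\begin{lemma}\label{lem:count}
For any congruence subgroup, $\#\Sigma(\Delta)=|\Delta|+O(1+|\Delta|^{1-1/n})$, uniformly in $\Delta$.
\end{lemma}

\begin{proof}
Fix a cusp and let $T=\inf_{\Delta_c}\Nm$. By Dirichlet's unit theorem there is a constant $C_1$, independent of $\Delta$, such that $\{\Nm>C_1T\}\subset\Delta_c\subset\{\Nm\ge T\}$. So the contribution of $c$ to $|\Delta|$ is comparable to $T$. The group $V_c$ has a fundamental domain in $\R^n_{>0}$ made of finitely many simplicial cones with totally positive generators \cite{Shintani}. In each cone the complement of $\Delta_c$ is a difference of two convex sets of diameter $O(T^{1/n})$. The number of lattice points in such a set is its normalized volume, up to $O(1+T^{1-1/n})$.
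\end{proof}

Being supported in $\Delta$ imposes at most $\#\Sigma(\Delta)+O(1)$ linear conditions on a form. Note also that $|t\Delta|=t^n|\Delta|$. By convexity, if $f$ is supported in $\Delta$, then $f^mg$ is supported in $m\Delta$ for any form $g$.

\begin{defi}
A coherent ideal $I\subset\OO_Y$ is \emph{adapted to} $\Delta$ if it has only finitely many zeros in $X$, and
\[
v_y(I)\ge h_c(y):=\inf_{\xi\in\Delta_c}\Tr(\xi y)
\]
for every cusp $c$ and every primitive totally positive $y\in M_c$.
\end{defi}

\begin{lemma}\label{lem:coef}
If $I$ is adapted to $\Delta$, then the cokernel of $H^0(Y,L_k)\to\kappa^{\Sigma(\Delta)}$ has dimension at most $h^1(Y,I\otimes L_k)$. If moreover $I\subset\OO_Y(-S)$, the same holds for the restriction of this map to cusp forms.
\end{lemma}

\begin{proof}
Let $(c,\xi)\in\Sigma(\Delta)$. A linear form with non-negative coefficients strictly separates $\xi$ from $\Delta_c$. Perturbing and rescaling it, we get a primitive totally positive $y\in M_c$ with $\Tr(\xi y)<h_c(y)$. On a chart containing $y$, no element of $I$ involves $q^\xi$. So the coefficient of $q^\xi$ on that chart is well defined for sections of $(\OO_Y/I)\otimes L_k$. The coefficient map therefore factors as
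\[
H^0(Y,L_k)\to H^0(Y,(\OO_Y/I)\otimes L_k)\to\kappa^{\Sigma(\Delta)}.
\]
The cokernel of the first map embeds in $H^1(Y,I\otimes L_k)$.

We check that the second map is onto. The sheaf $\OO_Y/I$ is the direct sum of sheaves supported on the $S_c$ and a sheaf with finite support in $X$. The series $\sum_{u\in U_N}u^kq^{u^2\xi}$ is a section of $L_k$ on the completion along $S_c$. Extended by zero, it gives a section of $(\OO_Y/I)\otimes L_k$, which maps to the basis vector $(c,\xi)$. This series vanishes on $S_c$, so for cusp forms the same proof works with $\OO_Y(-S)/I$.
\end{proof}

Let $I\ne0$ be an ideal, $\pi\colon Y'\to Y$ its blow-up, and $I\OO_{Y'}=\OO(-E)$. We say that a nef $\Q$-divisor $A$ on $Y$ \emph{dominates} $I$ if $\pi^*A-E$ is nef.

\begin{prop}\label{prop:volume}
Let $I$ be adapted to $\Delta$ and dominated by $L_w$, with $w\in\Q_{>0}^n$. Let $W_m$ be the space of forms of weight $mw$ supported in $m\Delta$. As $m\to\infty$ through sufficiently divisible integers,
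\[
\dim W_m\le m^n\big(\mu\Nm w-|\Delta|\big)+O(m^{n-1}).
\]
In particular $|\Delta|\le\mu\Nm w$.
\end{prop}

\begin{proof}
In any characteristic, the higher cohomology of the $m$-th multiple of a nef divisor has dimension $O(m^{n-1})$ \cite[VI.2.15]{Kollar2}. Thus $h^0(Y,L_{mw})=m^n\mu\Nm w+O(m^{n-1})$. For large $m$ we have $R\pi_*\OO(-mE)=I^m$, so also $h^1(Y,I^m\otimes L_{mw})=O(m^{n-1})$. The ideal $I^m$ is adapted to $m\Delta$. By Lemmas \ref{lem:count} and \ref{lem:coef}, the coefficient map to $\kappa^{\Sigma(m\Delta)}$ has rank $m^n|\Delta|+O(m^{n-1})$. Its kernel contains $W_m$.
\end{proof}

\section{Hecke bound}

For a rational number $0<\theta\le1$ put
\[
Q(\theta)=n!\,\mu\,(8n/\theta)^{n-1}.
\]

\begin{thm}[Hecke bound]\label{thm:hecke}
Let $\rho(k)>Q(\theta)$, and let $f\ne0$ be a complex form of weight $k$ supported in $\Delta$. Then there is an ideal adapted to $\Delta$ and dominated by $(1+\theta)L_k$. Consequently $|\Delta|\le(1+\theta)^n\mu\Nm k$.
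\end{thm}

Before the proof we construct the ideals. The construction works over $\kappa$. Let $f\neq0$ be a form of weight $k$ supported in $\Delta$. A \emph{staircase} is a finite set $B\subset\Z_{\ge0}^n$ such that $0\le\beta\le\alpha\in B$ implies $\beta\in B$. Choose local generators $s$ of $L_k$ and $\partial_i$ of $T_i$. Let $I_B$ be the ideal generated by the functions
\[
\partial^\alpha(f/s)=\partial_1^{\alpha_1}\cdots\partial_n^{\alpha_n}(f/s),\qquad\alpha\in B.
\]
Consider any composite of multiplications by functions and of $\alpha_i$ copies of each $\partial_i$. By the Leibniz rule and \eqref{eq:bracket}, it equals the product of the functions times $\partial^\alpha$, plus a combination of the $\partial^\beta$ with $\beta\le\alpha$ and $\beta\ne\alpha$. This has the following consequences.
\begin{enumerate}[(i)]
\item The ideal $I_B$ does not depend on the choices, so it is defined on all of $Y$.
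\item If $B+\beta\subset B'$, then $\partial^\beta I_B\subset I_{B'}$.
\item If $B'=B\cup\{\alpha\}$, then $I_{B'}/I_B$ is a quotient of $L_{-k-2\alpha}$.
\item We have $v_y(I_B)\ge h_c(y)$ for all $c$ and $y$. Indeed, on a formal chart we may use the derivations \eqref{eq:theta}, which preserve supports.
\end{enumerate}

\begin{lemma}\label{lem:nef}
Let $B\neq\emptyset$. If $A$ and all the $A-L_{k+2\alpha}$, $\alpha\in B$, are nef, then $A$ dominates $I_B$.
\end{lemma}

\begin{proof}
Let $Z$ be a smooth projective curve mapping to the blow-up of $I_B$. The pullback of $I_B$ to $Z$ maps onto $\OO(-E)|_Z$. Build $B$ from the empty staircase by adding one element at a time. Let $\alpha$ be the element added at the first step where the map to $\OO(-E)|_Z$ becomes non-zero. By (iii) we get a non-zero map $L_{-k-2\alpha}|_Z\to\OO(-E)|_Z$. Hence $E\cdot Z\le L_{k+2\alpha}\cdot Z\le A\cdot Z$.
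\end{proof}

The next lemma is a standard form of B\'ezout's inequality; compare \cite[\S2]{CEL}.

\begin{lemma}\label{lem:bezout}
Let $A$ dominate $I$, and let $Z$ be an irreducible component of the zero set of $I$, of dimension $d$. Then $\operatorname{length}(\OO_{Y,Z}/I)\;A^d\cdot Z\le A^n$.
\end{lemma}

\begin{proof}
Put $P=\pi^*A-E$. Then
\[
A^n\ge A^n-P^n=\sum_{j=0}^{n-1}E\cdot(\pi^*A)^j\cdot P^{n-1-j},
\]
and each component of $E$ contributes a non-negative amount to each term. Keep only $j=d$ and the components that map onto $Z$. Over the generic point of $Z$ the divisor $P$ restricts to $\OO(1)$. So these components contribute $e\,A^d\cdot Z$, where $e$ is the Samuel multiplicity of $I\OO_{Y,Z}$. This ring is regular, so $e$ is at least the length \cite[\S4.3]{Fulton}.
\end{proof}

We call $k$ \emph{admissible} over $\kappa$ if $\sum x_ik_iL_i$ is nef for all $x\in[1,2]^n$. Over $\C$ every weight is admissible. A \emph{$\theta$-obstruction} for $k$ is an interior subvariety $Z$ of dimension $d$, with $1\le d\le n-1$, such that
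\begin{equation}\label{eq:obs}
L_k^d\cdot Z\le Q(\theta)\,k_J\qquad\text{for every basis $J$ of $Z$.}
\end{equation}

\begin{prop}[Product theorem]\label{prop:product}
Let $k$ be admissible over $\kappa$ and have no $\theta$-obstruction. In characteristic $p$ assume that $p>\max k_i$. If a non-zero form of weight $k$ is supported in $\Delta$, then some ideal is adapted to $\Delta$ and dominated by $(1+\theta)L_k$.
\end{prop}

\begin{proof}
Put $t_i=\lfloor\theta k_i/4n\rfloor$ and $A=(1+\theta)L_k$. For $0\le j\le n-1$ let $I_j$ be the ideal attached to the form and the staircase $\{\alpha\le jt\}$. For such $\alpha$ the coefficient of $L_i$ in $A-L_{k+2\alpha}$ lies between $\theta k_i/2$ and $\theta k_i$. By admissibility and Lemma \ref{lem:nef}, $A$ dominates every $I_j$. In view of (iv), it remains to show that $I_{n-1}$ has finitely many zeros in $X$.

Suppose it does not. Then there are interior subvarieties $Z_{n-1}\subset\dots\subset Z_0$ of positive dimension, with $Z_j$ a component of the zero set of $I_j$. Their $n$ dimensions lie between $1$ and $n-1$. So $Z_j=Z_{j+1}=:Z$ for some $j$. Let $d=\dim Z$, let $\id m$ be the maximal ideal of $\OO_{Y,Z}$, and let $J$ be any basis of $Z$.

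The $\partial_i$ with $i\notin J$ give a basis of the normal space of $Z$ at its generic point. Choose regular parameters $x_l$, $l\notin J$, with $\partial_ix_l\equiv\delta_{il}\pmod{\id m}$. These $\partial_i$ induce the derivations $\partial/\partial x_i$ of the graded ring $\kappa(Z)[x_l:l\notin J]$ of $\OO_{Y,Z}$. Let $\alpha\le t$ be supported outside $J$. By (ii) we have $\partial^\alpha I_j\subset I_{j+1}\subset\id m$, and $\alpha!\ne0$ in $\kappa$. So $x^\alpha$ does not occur in the initial form of any element of $I_j$. These monomials are therefore independent in the graded ring of $\OO_{Y,Z}/I_j$, and
\[
\operatorname{length}(\OO_{Y,Z}/I_j)\ge\prod_{i\notin J}(t_i+1)\ge\Big(\frac{\theta}{4n}\Big)^{n-d}\frac{\Nm k}{k_J}.
\]
Lemma \ref{lem:bezout} now gives
\[
L_k^d\cdot Z\le n!\,\mu\,\Big(\frac{4n(1+\theta)}{\theta}\Big)^{n-d}k_J\le Q(\theta)\,k_J.
\]
Thus $Z$ is a $\theta$-obstruction, contrary to the hypothesis.
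\end{proof}

\begin{lemma}\label{lem:noobs}
If $\rho(k)>Q(\theta)$, then $k$ has no $\theta$-obstruction over $\C$.
\end{lemma}

\begin{proof}
Given $Z$, take $J$ and $J'$ as in Proposition \ref{prop:bases}. By \eqref{eq:chern} and Lemma \ref{lem:bott}(a) we have $L_k^d\cdot Z\ge k_{J'}\ge\rho(k)k_J>Q(\theta)k_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hecke}]
Combine Lemma \ref{lem:noobs} with Propositions \ref{prop:product} and \ref{prop:volume}.
\end{proof}

If we apply the theorem to a form with almost the largest vanishing that linear algebra provides, we get a nef divisor $(1+\theta)\pi^*L_k-E$ of very small volume. This leads to the converse statement.

\begin{thm}[Interpolation]\label{thm:interp}
Let all $k_i\ge3$ and put $l=(k_1-2,\dots,k_n-2)$. If $\rho(l)>Q(\theta)$ and $|\Delta|<(1+\theta)^{-n}\mu\Nm l$, then $S_k(\Gamma)\to\C^{\Sigma(\Delta)}$ is surjective.
\end{thm}

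\begin{proof}
Choose a positive rational $\lambda<(1+\theta)^{-1}$ with $|\Delta|<\lambda^n\mu\Nm l$. By Lemmas \ref{lem:dim} and \ref{lem:count}, for some integer $m\ge1$ there is a non-zero form of weight $m\lambda l$ supported in $m\Delta$. Theorem \ref{thm:hecke} gives an ideal $I$ adapted to $m\Delta$ and dominated by $m\lambda(1+\theta)L_l$.

Let $\nu\colon Y''\to Y$ be a log resolution of $I$, with $I\OO_{Y''}=\OO(-E)$. Consider the multiplier ideal
\[
\mathcal J=\nu_*\OO\big(K_{Y''/Y}-\lfloor E/m\rfloor\big)\supset I,
\]
which does not depend on $\nu$. The divisor $\nu^*L_l-E/m$ is nef and big, and $K_Y+L_l=L_k-S$. Kawamata--Viehweg vanishing and local vanishing \cite[\S\S9.1, 9.4]{Laz} give $H^1(Y,\mathcal J(-S)\otimes L_k)=0$.

Given $y$, choose $\nu$ so that $v_y$ is the order along a divisor of $Y''$. Its discrepancy is $v_y(S)-1$, so
\[
v_y(\mathcal J(-S))\ge\lfloor v_y(I)/m\rfloor+1>h_c(y).
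\]
Hence $\mathcal J(-S)$ is adapted to $\Delta$, and Lemma \ref{lem:coef} finishes the proof.
\end{proof}

\section{Sturm bound}

In this section $\kappa$ has characteristic $p$. Three things change. The $L_i$ need not be nef, Proposition \ref{prop:bases} is not available, and the product theorem requires $p>\max k_i$. We deal with them in this order.

The first input is a weak form of the description of the ample cone in \cite{Yang}.

\begin{lemma}\label{lem:adm}
If $p\ge2n\,r(k)$, then $k$ is admissible over $\kappa$.
\end{lemma}

\begin{proof}
There are a permutation $\phi$ of the indices and partial Hasse invariants $\mathrm{Ha}_i\in H^0(Y,pL_{\phi(i)}-L_i)$, which do not vanish on $S$ \cite{Goren}. On the zero set of $\mathrm{Ha}_i$, Verschiebung identifies $-L_i$ with $pL_{\phi(i)}$ (compare \cite[\S2.5]{Yang}). Let $d_i$ be the degree of $L_i$ on an irreducible curve, and let $m=\max|d_i|$. For each $i$, either $pd_{\phi(i)}\ge d_i$ or $pd_{\phi(i)}=-d_i$. So every $d_j$ is at least $-m/p$, and some $d_j$ equals $m$. For $x\in[1,2]^n$ we get $\sum x_ik_id_i\ge m(\min k_i-2n\max k_i/p)\ge0$.
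\end{proof}

The second input compares subvarieties of bounded degree with complex ones.

\begin{lemma}\label{lem:lift}
For every $b$ there is a $p_0$ such that, if $p>p_0$, every interior subvariety $Z$ over $\kappa$ with $L^{\dim Z}\cdot Z\le b$ has the same dimension, bases and numbers $L_J\cdot Z$ as some complex interior subvariety.
\end{lemma}

\begin{proof}
The images of these subvarieties in $X^*$ have bounded degree. So they occur among the geometric fibres of one family over a scheme $T$ of finite type over $\mathcal R$. By generic flatness and Noetherian induction, we can replace $T$ by finitely many integral locally closed pieces with the following properties. Over each piece, the closure in $Y$ of the interior part of the family is flat, its geometric fibres are interior subvarieties, and they all have the same bases. The numbers $L_J\cdot Z$ are then constant on each piece. A piece either has a complex point or lies over a single prime of $\mathcal R$.
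\end{proof}

\begin{prop}\label{prop:noobsp}
For each $\theta$ there is a constant $C_0$ such that, if $\rho(k)>Q(\theta)$ and $p>C_0\,r(k)^{\lfloor n/2\rfloor}$, then $k$ is admissible and has no $\theta$-obstruction over $\kappa$.
\end{prop}

\begin{proof}
Admissibility follows from Lemma \ref{lem:adm}. Write $Q=Q(\theta)$, and let $Z$ be a $\theta$-obstruction of dimension $d$. The divisors $L_k$, $D_i=L_k+k_iL_i$ and $3L_k-D_i$ are nef. So for every set $J'$ of $d$ indices and every basis $J$,
\[
k_{J'}\,|L_{J'}\cdot Z|=\Big|\prod_{i\in J'}(D_i-L_k)\cdot Z\Big|\le\prod_{i\in J'}(D_i+L_k)\cdot Z\le4^dL_k^d\cdot Z\le4^nQ\,k_J.
\]
If $J'$ is a basis, take $J=J'$ to get $|L_{J'}\cdot Z|\le4^nQ$. Otherwise, since $\#(J\setminus J')\le\lfloor n/2\rfloor$, we get $|L_{J'}\cdot Z|\le4^nQ\,r(k)^{\lfloor n/2\rfloor}$. This is less than $p$ if $C_0\ge4^nQ$, and then $L_{J'}\cdot Z=0$ by Lemma \ref{lem:bott}(b).

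It follows that $L^d\cdot Z\le n!\,8^nQ$, a bound independent of $k$. For $C_0$ large, Lemma \ref{lem:lift} gives a complex subvariety satisfying \eqref{eq:obs}. This contradicts Lemma \ref{lem:noobs}.
\end{proof}

To allow weights larger than $p$, we build the nef divisor from an auxiliary form of small weight.

\begin{thm}[Sturm bound]\label{thm:sturm}
For every $\varepsilon>0$ there is a constant $C$ such that the following holds if $\rho(k)\ge C$ and $p\ge C\,r(k)^{\lfloor n/2\rfloor}$. If a non-zero form $f$ of weight $k$ over $\kappa$ is supported in $\Delta$, then $|\Delta|\le(1+\varepsilon)\mu\Nm k$.
\end{thm}

\begin{proof}
Write $|\Delta|=\lambda^n\mu\Nm k$. We may assume that $\lambda>1$. Fix a small rational $\theta>0$ and a large integer $b\ge1/\theta$, and put
\[
s=\frac{b}{\min k_i},\qquad l_i=\lceil sk_i\rceil,\qquad t=\frac{(1-\theta)s}{\lambda}.
\]
Then $sk_i\le l_i\le(1+\theta)sk_i$. Therefore
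\[
b\le l_i\le2b\,r(k),\qquad\rho(l)\ge\rho(k)/2,\qquad r(l)\le2r(k).
\]
We have $|t\Delta|=(1-\theta)^ns^n\mu\Nm k\le(1-\theta)\mu\Nm l$. By Lemmas \ref{lem:dim} and \ref{lem:count}, if $b$ is large in terms of $\theta$ and $\Gamma$, there is a non-zero form of weight $l$ over $\kappa$ supported in $t\Delta$.

If $C$ is large in terms of $\theta$, $b$ and $\Gamma$, then Propositions \ref{prop:noobsp} and \ref{prop:product} apply to this form. So some ideal is adapted to $t\Delta$ and dominated by $L_w$, where $w=(1+\theta)l$. By Proposition \ref{prop:volume}, the space $W_m$ of forms of weight $mw$ supported in $mt\Delta$ satisfies
\[
\dim W_m\le\big((1+\theta)^{2n}-(1-\theta)^n\big)(ms)^n\mu\Nm k+O(m^{n-1}).
\]
On the other hand, $W_m$ contains $f^aH^0(Y,L_{mw-ak})$ for $a=\lceil mt\rceil$, and $mw_i-ak_i\ge(ms(1-1/\lambda)-1)k_i$. Since $Y$ is irreducible, Lemma \ref{lem:dim} gives
\[
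\dim W_m\ge(1-1/\lambda)^n(ms)^n\mu\Nm k-O(m^{n-1}).
\]
Letting $m\to\infty$ we obtain $(1-1/\lambda)^n\le(1+\theta)^{2n}-(1-\theta)^n$. If $\theta$ was chosen small in terms of $\varepsilon$, this forces $\lambda^n\le1+\varepsilon$.
\end{proof}

\section{General weights and levels}\label{sec:general}

Let now $\Gamma$ be any congruence subgroup, and choose $N\ge3$ with $\Gamma(N)\subset\Gamma$. Let $e$ be the index of $\Gamma(N)$ in $\Gamma$ modulo $\pm1$, so that $\mu(\Gamma(N))=e\mu(\Gamma)$. The cusps $c'$ of $\Gamma(N)$ above $c$ are represented by matrices $\gamma g_c$ with $\gamma\in\Gamma$, and
\[
\sum_{c'\mid c}[M_c:M_{c'}][V_c:V_{c'}]=e.
\]
So a truncation $\Delta$ for $\Gamma$ induces a truncation for $\Gamma(N)$ of size $e|\Delta|$, and the ratio $|\Delta|/\mu$ is unchanged. Passing to the matrices of Section \ref{sec:cusp} only rescales the indices $\xi$ and multiplies the coefficients by numbers that are units outside a fixed finite set of primes.

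\begin{proof}[Proof of Theorem \ref{A}]
We may assume that $\Gamma=\Gamma(N)$. Fix an integer $\rho_0\ge Q(1)$. If $\rho(k)>\rho_0$, Theorem \ref{thm:hecke} gives
\[
|\Delta|\le\Big(1+8n\big(n!\,\mu/\rho(k)\big)^{1/(n-1)}\Big)^n\mu\Nm k,
\]
which has the required form. For the remaining weights it suffices to bound $|\Delta|/\Nm k$ by a constant. Say that $k_1$ is the largest entry. For $m$ large there is a form $g\ne0$ of weight $m(2\rho_0k_1,k_2,\dots,k_n)$. Then $f^mg$ is supported in $m\Delta$, and its weight has $\rho>\rho_0$. Theorem \ref{thm:hecke} with $\theta=1$ gives $|\Delta|\le2^{2n-1}(2\rho_0+1)\mu\Nm k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $\Gamma(N)$ this follows from Theorem \ref{thm:interp}, because $\rho(l)\ge\rho(k)/3$ and $(1+\theta)^{-n}\ge1-n\theta$. For bounded $\rho(k)$ the hypothesis is empty once $C$ is large.

In general, $V_c$ acts freely on the totally positive indices. So the prescribed values extend to a formal series at each cusp $c$, with indices outside $\Delta_c$, that is invariant under the stabilizer. Choose $f\in S_k(\Gamma(N))$ such that $f|_k\gamma g_c$ agrees with this series outside $\Delta_c$, for all $c$ and all $\gamma\in\Gamma$. The average of $f$ over $\Gamma/\Gamma(N)$ is the required form.
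\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Enlarge the number field so that it contains $\mathcal R$, and take $C$ larger than the primes inverted in $\mathcal R$. By the $q$-expansion principle, $f$ reduces modulo $\id p$ to a form of level $\Gamma(N)$ over $\kappa$. The reduction is supported in the induced truncation, so it is zero by Theorem \ref{thm:sturm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
A cusp form in the kernel of the coefficient map is supported in $\Delta$. By Theorems \ref{A} and \ref{B} and Lemma \ref{lem:count}, the statement holds with $\mu\Nm k$ in place of $\dim S_k(\Gamma)$. Truncations of every size exist, so this also shows that $\dim S_k(\Gamma)/(\mu\Nm k)\to1$.
\end{proof}

\section{Examples}

\subsection{Truncation by the norm}
Let $\Gamma=\Gamma_0(\id n)$, of index $d$, and use only the cusp $\infty$. There $M=\id a^{-1}$ and $V$ is the group of squares of units. Let $D$, $\id d$ and $R$ be the discriminant, the different and the regulator of $F$. The truncation that removes the indices with $\Nm(\xi\id a^{-1}\id d)<T$ has size $2^{n-1}RT/\sqrt D$. So, for $\rho(k)$ large, a form is determined by the coefficients with
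\[
\Nm(\xi\id a^{-1}\id d)\le(1+\varepsilon)\,c_F\,d\,k_1\cdots k_n,\qquad c_F=\frac{\sqrt D\,|\zeta_F(-1)|}{4^{n-1}R}.
\]
By Theorem \ref{B} the constant $c_F$ cannot be lowered. For $F=\Q$ the formula gives $1/12$. Here are some approximate values.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
F&\Q(\sqrt5)&\Q(\sqrt{29})&\Q(\sqrt{10})&\Q(\sqrt{11})&\Q(\cos\frac{2\pi}7)\\\hline
c_F&0.0387&0.409&1.014&0.646&0.0396\\\hline
\end{array}
\]

\subsection{Real quadratic fields}
For $n=2$ there is an explicit inequality. Let $f\ne0$ be supported in $\Delta$, and let $m$ be the largest multiplicity of a component of its divisor in $\HH^2$. Then
\[
|\Delta|\le\mu\,(k_1+2m)\,k_2\qquad\text{and}\qquad m\le\mu(\Gamma(N))\,k_2.
\]
To see this, work at level $\Gamma(N)$. In the proof of Proposition \ref{prop:bases} we saw that neither coordinate is constant on an interior curve. So $\partial_1$ is generically transverse to each component, and the ideal of the staircase $\{\alpha\le(m,0)\}$ is adapted to $\Delta$. Lemma \ref{lem:nef} and Proposition \ref{prop:volume} give the first inequality. The second follows by intersecting the divisor of $f$ with $L_1$, which has degree at least $1$ on each interior curve.

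\subsection{The case $\Q(\sqrt5)$}
For $\SL_2(\OO_F)$ we have $\mu=1/60$. The convex hull of the totally positive elements of $\id d^{-1}$ is a truncation of size $1/2$, and it supports every cusp form. Gundlach's cusp form \cite{Gundlach} has weight $(5,5)$, so $|\Delta|=\frac65\mu k_1k_2$. The same ratio occurs for all its powers. Hence the error term in Theorem \ref{A} cannot be removed in parallel weight.

Let $p$ be a large split prime, and let $\varpi$ be a totally positive generator of a prime above it. The partial Frobenius operator \cite{Diamond} replaces $q^\xi$ by $q^{\varpi\xi}$, up to a non-zero factor, and multiplies one entry of the weight by $p$. It turns Gundlach's form into a form modulo $p$ of weight $(5p,5)$, supported in a truncation of size $p/2$. The ratio is again $6/5$, although $\rho(k)=r(k)=p$. So in Theorem \ref{thm:sturm} the condition $p\ge C\,r(k)$ cannot be weakened to $p\ge r(k)$.

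\subsection{Weights from a subfield}
This example shows that $\rho(k)$ cannot be replaced by $r(k)$ in Theorem \ref{B}. Fix a totally real field $F_0\ne\Q$ and an integer $e\ge2$. Let $F/F_0$ be totally real of degree $e$, let $\Gamma=\SL_2(\OO_F)$, and let $k$ come from a weight $l$ of $F_0$. Suppose that the coefficients at $\infty$ of norm less than $T$ can be prescribed freely. Implied constants below depend only on $F_0$ and $e$.

Restriction to the diagonal gives forms of weight $el$ over $F_0$. For totally positive $\eta\in\OO_{F_0}$, the coefficient of the restriction at $e\eta$ is $\sum_{\Tr_{F/F_0}\xi=e\eta}a(\xi)$. By the inequality of arithmetic and geometric means, this is $a(\eta)$ plus coefficients of strictly smaller norm. Let $\eta$ run over the classes, modulo totally positive units, with $\Nm_{F_0/\Q}\eta<T^{1/e}$. The corresponding functionals are linearly independent, so their number is at most $\dim S_{el}(\SL_2(\OO_{F_0}))\ll\Nm l$. Hence $T\ll(\Nm l)^e=\Nm k$.

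The size of the truncation is then
\[
2^{n-1}R\sqrt D\,T\ll D(\log D)^{n-1}\Nm k,
\]
whereas $\mu\gg D^{3/2}$. So when $F$ has large discriminant, interpolation stops at a small fraction of the dimension, however unbalanced $l$ may be.

\end{document}
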